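\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cI}{\mathcal I}
\newcommand{\fr}{\mathfrak}
\newcommand{\tX}{\widetilde\Xi}\newcommand{\hK}{\widehat K}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\tr}{tr}

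\title{Cycle Spaces of Real Group Orbits\\ in Finite and Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_0$ be a noncompact real form of $G=SL(\infty;\C)$, $SO(\infty;\C)$ or
$Sp(\infty;\C)$, and let $D$ be a $G_0$--orbit in a manifold of generalized
flags. Wolf described the cycle space $\cM_D$ when $G_0$ is of hermitian type
and $D$ is open. We describe it for every $G_0$ and every $D$. By definition
$\cM_D$ is one component of a space $\cM'_D$ of translates of the base cycle,
and we determine all of $\cM'_D$ whenever $D$ is open or $G_0$ is not of
hermitian type. For $SL(\infty;\R)$ and $SL(\infty;\HH)$, unless the action is
transitive, it has infinitely many inequivalent components. For the other
groups it is connected. The main step is a finite dimensional theorem: under
the same hypothesis on $D$, the space $\cM'_D$ is connected for every simple
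Lie group. One consequence is the conjecture of Gindikin and Matsuki that the
intersection of their sets $C(S)$ is the Akhiezer--Gindikin domain times the
center.
\end{abstract}

\section{Introduction.}

Let $G_0$ be a real form of a complex group $G$, and let $D$ be a $G_0$--orbit
in a flag manifold $\cZ=G/Q$. Dual to $D$ is an orbit $Y$ of the complexified
maximal compact subgroup $K$. This paper is concerned with the space $\cM'_D$
of all translates $gY$ whose intersection with $D$ is nonempty and compact.
When $D$ is open, $Y$ is the base cycle and the condition says $gY\subset D$.
The component of $Y$ in $\cM'_D$ is the cycle space $\cM_D$.

In finite dimensions $\cM_D$ is known, through a long development (in order of
appearance: \cite{W69}, \cite{WW}, \cite{AG}, \cite{WZ}, \cite{Hu}, \cite{Ba},
\cite{GM1}, \cite{HW}, \cite{FH}, \cite{FHW}, \cite{M4}). It is either a
bounded symmetric domain or the crown $\Xi$ of the symmetric space of $G_0$.
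Those general theorems concern the component of $Y$ only. Wolf \cite{W16}
began the theory for direct limit groups, and treated the open orbits of the
groups of hermitian type: $SU(\infty,q)$, $SO(\infty,2)$, $Sp(\infty;\R)$ and
$SO^*(\infty)$. His structure theorems for the other $SO(\infty,q)$ and for
$Sp(\infty,q)$ concern real and quaternionic flag manifolds, not complex ones.
Fresse and Penkov \cite{FP} then extended the duality of orbits to manifolds
of maximal generalized flags. Many infinite dimensional flag manifolds have no
open $G_0$--orbit \cite{IPW}, so there is good reason to allow all orbits.

Our main result, Theorems \ref{mainI} and \ref{mainII}, covers every
noncompact real form, every manifold $\cZ$ of generalized flags, and every
orbit $D\ne\cZ$. In the table, $\cB^\pm\subset G/P^\pm$ are the two bounded
symmetric domains and $\Xi$ is the direct limit of the finite dimensional
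crowns.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
$G_0$ & orbit & $\cM_D$ & $\cM'_D$\\ \hline
hermitian type & $P^\pm Y=Y$ & $\cB^\pm$ & $\cM_D$\\
hermitian type & any other open $D$ & $\Xi=\cB^+\times\cB^-$ & $\cM_D$\\
hermitian type & $D$ not open & $\Xi=\cB^+\times\cB^-$ & not determined\\
$SO(\infty,q)$, $q\neq2$; $Sp(\infty,q)$ & any & $\Xi$ & $\cM_D$\\
$SL(\infty;\R)$, $SL(\infty;\HH)$ & any & $\Xi=\Xi(0)$ &
 $\bigsqcup\Xi(\nu)$, $\nu\in\Z$ or $2\Z$\\ \hline
\end{tabular}
\end{center}

The first two lines are the setting of \cite[\S5]{W16}, where the division
into cases needs a correction (Remark \ref{correction}). In the third line
$\cM'_D$ can be disconnected (Example \ref{sphere}). In the last line the
domains $\Xi(\nu)$ are explicit, and those with $\nu\geqq0$ are pairwise
nonisomorphic as $G_0$--spaces. The column for $\cM_D$ can be obtained from
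the known finite dimensional theorems by a limit argument. The column for
$\cM'_D$ requires new finite dimensional results, and they occupy most of the
paper.

Section \ref{basics} states the known results that we use and sets up the
incidence geometry of Schubert varieties, following \cite{HW}, \cite{HN} and
\cite{GM2}.

Section \ref{max} contains the main tool. We locate a point of $G/K$ by
maximizing the argument of a spherical matrix coefficient along its
$G_0$--orbit. For points already in the crown, this function is the subject of
the complex convexity theorem of Gindikin and Kr\"otz \cite{GK}. Here nothing
is assumed about the position of the point.

In Section \ref{finite} we prove $\cM'_D=\cM_D$ for all finite dimensional
simple groups, provided that $D$ is open or $G_0$ is not of hermitian type.
From this we deduce Conjecture 1.3 of Gindikin and Matsuki \cite{GM1}. They
proved that conjecture for the classical groups and computed many examples. To
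our knowledge the general case was known only for identity components.

Section \ref{exhaust} relates orbits of direct limit groups to their finite
dimensional approximations, and Section \ref{infinite} proves the results in
the table.

\section{Basics.}\label{basics}

Through Section \ref{finite} all groups are finite dimensional. The group $G$
is connected, simply connected and complex semisimple, and $G_0$ is a real
form whose Lie algebra $\fr g_0$ is simple and noncompact. Write $\tau$ for
complex conjugation, $\kappa$ for the Killing form, and $\theta$ for the
holomorphic extension of a Cartan involution. Thus $\fr g_0=\fr k_0+\fr s_0$,
and $G_0$, $K=G^\theta$ and $K_0=K\cap G_0$ are connected. Put
$$\theta_g=\Ad(g)\,\theta\Ad(g)^{-1},\qquad \hK=\{g\in G\mid\theta_g=\theta\}.$$
Then $\hK$ is the normalizer of $\fr k$ and $K$ is its identity component. Fix
an Iwasawa decomposition $G_0=N_0A_0K_0$ and a Borel subgroup
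$B\supset A_0N_0$. The group $B\times K$ has finitely many orbits on $G$, and
$BK=NAK$ is open and dense.

\subsection{Dual Orbits.}

Let $Z=G/Q$ be a flag manifold and $\fr q_z$ the isotropy algebra at $z$. The
following facts are from \cite{W69}, \cite{M1}, \cite{M2} and \cite{MUV}; see
also \cite{BL}. They do not require $\fr g_0$ to be simple.

\begin{itemize}
\item[(D1)] The groups $K$ and $G_0$ have finitely many orbits on $Z$. The
condition that $Y\cap D$ be nonempty and compact defines a bijection
$Y\mapsto D=Y^\vee$ from $K$--orbits to $G_0$--orbits, and $Y\cap Y^\vee$ is a
$K_0$--orbit. Every $G_0$--orbit has a point $z$ such that $\fr q_z$ contains
a Cartan subalgebra stable under $\tau$ and $\theta$. For any such point,
$K(z)^\vee=G_0(z)$.
\item[(D2)] $Y_1\cap Y^\vee\neq\emptyset\iff Y\subset\ov{Y_1}\iff
Y_1^\vee\subset\ov{Y^\vee}$.
\item[(D3)] $Y^\vee$ is open if and only if $Y$ is compact, and then $Y$ is a
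deformation retract of $Y^\vee$.
\end{itemize}

\begin{definition}\label{defcycle}
For $D=Y^\vee$ set
$$G\{Y\}=\{g\in G\mid gY\cap D\text{ is nonempty and compact}\},\qquad
G_Y=\{g\in G\mid gY=Y\},$$
and $\cM'_D=G\{Y\}/G_Y$. The {\bf cycle space} $\cM_D$ is the path component
of $Y$ in $\cM'_D$.
\end{definition}

The set $G\{Y\}$ is called $C(Y)$ in \cite{GM1}. If $D$ is open then
$G\{Y\}=\{g\mid gY\subset D\}$, because $Y$ is connected.

\subsection{The Crown.}

Let $\omega$ consist of the $H\in\fr s_0$ for which all eigenvalues of $\ad H$
lie in $(-\pi/2,\pi/2)$. The {\bf crown} \cite{AG} is
$$\Xi=\tX/K,\quad\text{where}\quad\tX=G_0\exp(i\omega)K .$$
If $G_0$ is of hermitian type, let $P^\pm$ be the two parabolic subgroups with
Levi factor $K$, and $\cB^\pm=G_0P^\pm/P^\pm$. An orbit $Y\ne Z$ is of {\bf
holomorphic type} if it is stable under $P^+$ or $P^-$. By the Bruhat
decomposition such a $Y$ contains a fixed point of a maximal torus of $K$, so
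it is compact. No subalgebras other than $\fr p^\pm$ lie strictly between
$\fr k$ and $\fr g$. Thus, for $Y\neq Z$, we have $G_Y=P^\pm$ in holomorphic
type and $K\subset G_Y\subset\hK$ otherwise.

We use these known results. A superscript $\circ$ denotes the connected
component of $1$.

\begin{itemize}
\item[(C1)] $\tX=\Omega^\circ$, where $\Omega$ is the open set
$\{g\mid G_0g\subset BK\}$ (\cite{Ba}, \cite{Hu}, \cite{M3}).
\item[(C2)] $\tX\subset G\{Y\}$ for every $Y$. If $Y\ne Z$, then
$G\{Y\}^\circ=G_0P^\pm$ when $P^\pm Y=Y$, and $G\{Y\}^\circ=\tX$ when $Y$ is
not of holomorphic type (\cite{WZ}, \cite{GM1}, \cite{FH}, \cite{M4}).
\item[(C3)] In hermitian type, $gK\mapsto(gP^+,gP^-)$ identifies $\Xi$ with
$\cB^+\times\cB^-$. Thus $\tX=G_0P^+\cap G_0P^-$ (\cite{BHH},
\cite[Proposition 2.2]{GM1}).
\end{itemize}

\begin{lemma}\label{copies}
The sets $\tX n$, $n\in\hK$, are components of $\Omega$, and $\tX n=\tX$ only
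if $n\in K$. Their union $\tX\hK$ is not dense in $G$.
\end{lemma}

\begin{proof}
The double coset $BnK=BKn$ is open, so it equals $BK$. Thus $\Omega n=\Omega$,
and (C1) gives the first assertion. Put $e(g)=(\tau\theta_g)^2$. If
$g\in G_0\exp(iH)\hK$ with $H\in\omega$, then $e(g)$ is conjugate to
$\exp(-4i\ad H)$. Suppose that $n=y\exp(iH)k\in\tX\cap\hK$. Then $e(n)=1$
forces $H=0$, so $y\in G_0\cap\hK=K_0$ and $n\in K$.

On the closure of $\tX\hK$ all eigenvalues of $e(g)$ have modulus $1$. A
restricted root gives a nontrivial homomorphism $SL(2;\C)\to G$ that respects
the standard $\tau$ and $\theta$. On $\fr{sl}(2;\C)$ we have
$e(g)=\Ad(\bar p\,p^{-1})$, where $p=g\,{}^tg$ can be any symmetric matrix of
determinant $1$. For
$p=\left(\begin{smallmatrix}i\sqrt2&1\\1&-i\sqrt2\end{smallmatrix}\right)$ the
trace of $\bar p\,p^{-1}$ is $-6$, so $e(g)$ has an eigenvalue off the unit
circle.
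\end{proof}

\subsection{Incidence Divisors.}

An {\bf eigenfunction} is a regular function $f$ on $G$ with $f(1)=1$ and
$f(bgk)=\lambda_f(b)f(g)\chi_f(k)$ for characters $\lambda_f$ of $B$ and
$\chi_f$ of $K$. Note that $\lambda_f>0$ on $A_0N_0$. The set
$$\Omega_f=\{g\in G\mid f(yg)\neq0\text{ for all }y\in G_0\}$$
is open, since it is enough to test $y\in K_0$. The complement of $BK$ is a
union of irreducible hypersurfaces $I_1,\dots,I_p$, because $BK/K$ is affine.
As $\C[G]$ is factorial with constant units, each $I_j$ has an irreducible
equation $f_j$ that is an eigenfunction. The eigenfunctions are the monomials
in the $f_j$, and $\Omega=\bigcap\Omega_{f_j}$.

Let $Y$ be a $K$--orbit of codimension $c$. For a Schubert variety $X$, that
is, the closure of a $B$--orbit in $Z$, put
$$W(X)=\{(g,x)\in G\times X\mid x\in g\ov Y\},\qquad
I(X)=\{g\in G\mid g\ov Y\cap X\ne\emptyset\}.$$
The variety $W(X)$ is a bundle over $X\times\ov Y$ with fiber $Q$. So it is
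irreducible of dimension $\dim G+\dim X-c$. Its projection $\pi$ to $G$ is
proper and $(B\times K)$--equivariant, with image $I(X)$. The next lemma is a
form of the Schubert slice construction of \cite{HW}, \cite{HN} and
\cite{GM2}.

\begin{lemma}\label{slice}
Let $D=Y^\vee$.

{\rm(a)} If $I(X)\neq G$, in particular if $\dim X<c$, then
$X\cap D=\emptyset$.

{\rm(b)} There are Schubert varieties $X_0\subset\dots\subset X_c$ such that
$\dim X_j=j$ and $I(X_j)$ has codimension $c-j$.

{\rm(c)} $\Sigma=X_c\cap D$ is a nonempty open subset of the open $B$--orbit
in $X_c$.
\end{lemma}

\begin{proof}
(a) Since $BK$ is dense, $1\notin I(X)$, so $X$ misses $Y$. Now use
$D=N_0A_0(Y\cap D)$.

(b) Let $X_0$ be the fixed point of $B$. If $I(X_j)\ne G$, then some parabolic
subgroup $P\supset B$ with $\dim P/B=1$ does not preserve $I(X_j)$. Put
$X_{j+1}=PX_j$. Then $I(X_{j+1})=PI(X_j)$, and both dimensions increase by
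exactly one.

(c) Since $I(X_c)=G$ there is a point in $X_c\cap\ov Y$, lying say in
$Y_1^\vee$. Then $Y_1\subset\ov Y$ by (D2), and $Y_1$ has codimension at most
$c$ by (a). So $Y_1=Y$ and $\Sigma\ne\emptyset$. By (a), $\Sigma$ lies in the
open $B$--orbit of $X_c$. The compact real form $\fr g_u=\fr k_0+i\fr s_0$ is
transitive on $Z$, and $i\fr g_u\subset\fr k+\fr g_0$. Hence $Y$ and $D$ are
transversal, and the $K_0$--orbit $Y\cap D$ has real codimension $2c$ in $D$.
Every $N_0A_0$--orbit in $D$ meets $Y\cap D$, so it has real dimension at
least $2c$. Those in $\Sigma$ are therefore open.
\end{proof}

For $c\geqq1$ let $\cI(Y)$ be the set of those $f_j$ for which $I_j=I(X)$ for
some $X$ of dimension $c-1$. It is not empty, by (b). We need one more known
result, \cite[Theorem 1(ii) and the Corollary in \S3]{GM2}; compare \cite{HW}.

\begin{itemize}
\item[(C4)] If $Y\ne Z$ is compact, then
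$G\{Y\}^\circ=\bigl(\bigcap_{f\in\cI(Y)}\Omega_f\bigr)^\circ$.
\end{itemize}

\begin{lemma}\label{which}
If $\xi\in\tX$ and $n\in\hK$, then $\xi n\in G\{Y\}$ if and only if $nY=Y$.
\end{lemma}

\begin{proof}
Sufficiency is (C2). Conversely let $\xi n\in G\{Y\}$, and let $Y_1$ be the
$K$--orbit $nY$. The set
$T=\{\eta\in\tX\mid\eta\ov{Y_1}\cap\ov D\neq\emptyset\}$ is nonempty and
closed in $\tX$. To see that it is open, suppose that $\eta Y_2$ meets
$Y_3^\vee$, where $Y_2\subset\ov{Y_1}$ and $Y_3^\vee\subset\ov D$. For some
$y\in G_0$, $y\eta Y_2$ meets the slice $\Sigma\subset Y_3^\vee$ of Lemma
\ref{slice}. By (C1), $\fr b+\Ad(y\eta)\fr k=\fr g$. So the intersection is
transversal, and it survives small changes of $\eta$. Thus $1\in T$. For the
corresponding $Y_2$ and $Y_3$, (D2) gives
$Y\subset\ov{Y_3}\subset\ov{Y_2}\subset\ov{Y_1}$. As $\dim Y=\dim Y_1$, we
conclude $Y=Y_1$.
\end{proof}

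\section{A Maximum Principle.}\label{max}

Fix a nonconstant eigenfunction $f$ with $\chi_f=1$. Then
$f(g)=\phi(g^{-1}u)$, where $u$ is a highest weight vector of an irreducible
$G$--module and $\phi$ is a $K$--fixed linear functional with $\phi(u)=1$. The
highest weight vanishes on $\fr b\cap\fr k$, so it is $\kappa(\zeta,\cdot)$
with $0\neq\zeta\in\fr a_0$. Decompose $\fr g=\fr u^-+\fr l+\fr u^+$ by the
signs of the eigenvalues of $\ad\zeta$. The stabilizer of $\C u$ is $U^+L$, and
\begin{equation}\label{first}
\phi(Xu)=\kappa(\zeta,X)\quad\text{for all }X\in\fr g,
\end{equation}
because the two sides agree on $\fr b$ and vanish on $\fr k$.

\begin{lemma}\label{cell}
If $f(g)\ne0$ then $g\in U^+LK$.
\end{lemma}

\begin{proof}
For an inner product invariant under the compact real form,
$\langle Xu,u\rangle=\kappa(\zeta,X)\langle u,u\rangle$. This vanishes on
$\fr k$, so the norm on $Ku$ is critical at $u$. By the Kempf--Ness theorem
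\cite{KN}, $Ku$ is closed. The vector $g^{-1}u/f(g)$ belongs to $Ku$ when
$g\in BK$, hence by continuity whenever $f(g)\ne0$.
\end{proof}

The formula $\beta(X,X')=\kappa([\zeta,X],\theta X')$ defines a symmetric
bilinear form on $\fr u^-$ that is positive definite on
$\fr u_0^-=\fr u^-\cap\fr g_0$. For $l\in L$ put
$$\beta_l(X,X')=\beta(\Ad(l)^{-1}X,\Ad(l)^{-1}X')=\kappa([\zeta,X],\theta_lX').$$

\begin{lemma}\label{definite}
If $\im\beta_l$ is negative definite on $\fr u_0^-$, then $l\in\tX\hK$.
\end{lemma}

\begin{proof}
The subalgebra generated by $\fr u^+$ and $\fr u^-$ is a nonzero
$\tau$--stable ideal, so it is $\fr g$. Since $\fr u^+$ is dual to $\fr u^-$,
the group $\Ad(L)$ acts faithfully on $\fr u^-$. View it as a matrix group by
means of a $\beta$--orthonormal basis of $\fr u_0^-$. Then $\tau x\tau=\bar x$
and $\theta x\theta={}^tx^{-1}$ for $x\in\Ad(L)$. The matrix of $\beta_l$ is
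$$s={}^t\!\Ad(l)^{-1}\Ad(l)^{-1}\in\Ad(L),\qquad\text{and}\qquad
\theta_l=\theta s .$$

We first arrange that $s$ be unitary. As $\im s$ is definite, the real and
imaginary parts of $s$ can be diagonalized together. Thus $s={}^tr\,d\,r$ with
$r$ real and $d$ diagonal and unitary. Let $\mathcal P$ be the nonpositively
curved symmetric space of positive definite hermitian matrices. The isometries
$$p\mapsto\bar p\qquad\text{and}\qquad p\mapsto\bar s\,\bar p^{\,-1}s$$
of $\mathcal P$ both fix ${}^trr$. They also preserve the closed totally
geodesic submanifold
$\mathcal P\cap\Ad(L)=\exp\ad\bigl(\fr l\cap(i\fr k_0+\fr s_0)\bigr)$. So they
fix the unique point $p$ of that submanifold nearest to ${}^trr$. Then
$p=\exp(2\ad T)$ with $T\in\fr l\cap\fr s_0$, and $\bar s\,p^{-1}s=p$.
Replace $l$ by $\exp(T)l$. This replaces $s$ by the unitary matrix
$p^{-1/2}s\,p^{-1/2}$, whose imaginary part is still negative definite.

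Now consider $s$ as an automorphism of $\fr g$. It is diagonalizable with
eigenvalues of modulus $1$. Their arguments lie in $(-\pi,0)$ on $\fr u^-$,
hence in $(0,\pi)$ on the dual space $\fr u^+$, and in $(-\pi,\pi)$ on
$\fr l\subset\operatorname{End}(\fr u^-)$. Write $s=e^{i\delta}$, where
$\delta$ has its eigenvalues in $(-\pi,\pi)$.

We claim that $\delta$ is a derivation. The elements $X$ with
$[\delta,\ad X]=\ad(\delta X)$ form a subalgebra, so it suffices to check
eigenvectors $X\in\fr u^\pm$. By symmetry take $X\in\fr u^+$, with eigenvalue
$a\in(0,\pi)$. Let $X'$ be an eigenvector in $\fr u^-$, $\fr l$ or $\fr u^+$,
with eigenvalue $a'$, such that $[X,X']\ne0$. Then $[X,X']$ is an eigenvector
whose eigenvalue satisfies $a''\equiv a+a'\pmod{2\pi}$. If $X'\in\fr u^-$,
then $a+a'$ and $a''$ both lie in $(-\pi,\pi)$. Otherwise $[X,X']\in\fr u^+$,
so $a''\in(0,\pi)$ while $a+a'\in(-\pi,2\pi)$. In either case
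$|a+a'-a''|<2\pi$. Hence $a''=a+a'$, as claimed.

Thus $\delta=-2\ad H$ with $H\in\fr g$. From
$\theta s\theta=s^{-1}=\tau s\tau$ we get $\theta H=-H$ and $\tau H=H$, so
$H\in\omega$. Finally $\theta_l=\theta s=\theta_{\exp iH}$, which says
$l\in\exp(iH)\hK$.
\end{proof}

\begin{proposition}\label{principle}
Let $\mathcal O\subset\Omega_f$ be open and nonempty. Suppose that, for each
$g\in\mathcal O$, the function $y\mapsto f(yg)$ has a continuous logarithm on
$G_0$. Then $\mathcal O$ meets $\tX\hK$.
\end{proposition}

\begin{proof}
By Sard's theorem some $g\in\mathcal O$ is a regular value of the
multiplication map $G_0\times L\times K\to G$. We show that $g\in\tX\hK$.
Regularity, the existence of the logarithm, and the conclusion are all
unaffected if we move $g$ within $G_0gK$.

The function $\psi(y)=\im\log\phi(g^{-1}yu)$ on $G_0$ is right
$A_0N_0$--invariant, so it attains a maximum. Moving $g$ on the left, we may
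suppose that the maximum is at $y=1$. By Lemma \ref{cell}, moving $g$ on the
right, we may suppose that $g=nl$ with $n\in U^+$ and $l\in L$. By
(\ref{first}),
$$0=d\psi_1(X)=\im\kappa(\Ad(n)\zeta,X)\quad\text{for all }X\in\fr g_0 .$$
So $\Ad(n)\zeta\in\fr g_0$. Then $n^{-1}\tau(n)\in U^+\cap L=\{1\}$, and
$n\in N_0$. Since $\psi(n)=\psi(1)$, we may replace $g$ by $l$ and still have
the maximum at $1$.

Let $X\in\fr u^-$. Then $\phi(Xu)=0$. Since $X+\theta X\in\fr k$ and
$\theta(X)u=0$, we also have
$\phi(X^2u)=\phi([X,\theta X]u)=\beta(X,X)$. Therefore
$$\phi(l^{-1}\exp(tX)u)=f(l)\bigl(1+\tfrac12t^2\beta_l(X,X)+O(t^3)\bigr),$$
and maximality gives $\im\beta_l\leqq0$ on $\fr u_0^-$.

Suppose that $\im\beta_l(X,X)=0$ with $0\ne X\in\fr u_0^-$. By
semidefiniteness, $\beta_l(X',X)=\kappa([\zeta,X'],\theta_lX)$ is real for all
$X'\in\fr u_0^-$. Hence $\theta_lX\in\fr u^+$ belongs to $\fr g_0$. Now
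$E=X-\theta_lX$ is a nonzero element of $\fr g_0$ orthogonal to $\fr l$ and to
$\Ad(l)\fr k$. The nonzero real functional $\im\kappa(E,\cdot)$ then
annihilates $\fr g_0+\fr l+\Ad(l)\fr k$, contradicting regularity. So
$\im\beta_l$ is negative definite, and Lemma \ref{definite} applies.
\end{proof}

\section{Cycle Spaces in Finite Dimensions.}\label{finite}

\subsection{Groups Not of Hermitian Type.}

Here $K$ is semisimple. So $\chi_f=1$ for every eigenfunction, and
$\pi_1(G_0)$ is finite.

\begin{proposition}\label{onedivisor}
If $G_0$ is not of hermitian type, then $\Omega_f=\Omega=\tX\hK$ for every
nonconstant eigenfunction $f$. This set is the interior of its closure.
\end{proposition}

\begin{proof}
The logarithms required by Proposition \ref{principle} exist, so $\tX\hK$ is
dense in $\Omega_f$. It is a union of components of $\Omega\subset\Omega_f$,
so it equals $\Omega$.

By Lemma \ref{copies}, $\Omega$ is not dense in $G$. Hence
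$G_0I_j=G\setminus\Omega_{f_j}$ has interior points. Let $I'_j\to I_j$ be a
resolution of singularities. Then $G_0I_j$ is the image of a real analytic map
$G_0\times I_j'\to G$ with connected source. By Sard's theorem this map is a
submersion somewhere, hence on a dense set. So the interior of $G_0I_j$ is
dense in $G_0I_j$. The same then holds for
$G\setminus\Omega=\bigcup G_0I_j$, which says that $\Omega$ is the interior of
$\ov\Omega$. As $\Omega_f$ is open and contained in $\ov\Omega$, it equals
$\Omega$.
\end{proof}

For $SL(n;\R)$, $n\geqq3$, and the representation on quadratic forms, this is
the theorem of Finsler and Calabi \cite{Ca} that two real quadratic forms with
no common nontrivial zero have a definite linear combination.

Next let $Y$ have codimension $c\geqq1$, and take $X_{c-1}\subset X_c$ and
$\Sigma$ from Lemma \ref{slice}. We do not yet know that $G\{Y\}$ is open, so
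we work with the larger set
$$\mathcal C=\{g\in G\mid gY\cap D\text{ has a nonempty compact open subset}\}.$$

\begin{lemma}\label{open}
$\mathcal C$ is open in $G$.
\end{lemma}

\begin{proof}
Let $M$ be a nonempty compact open subset of $gY\cap D$. Orbits are open in
their closures, so $M$ is open and closed in $g\ov Y\cap\ov D$. Choose an open
neighborhood $\mathcal N$ of $M$ in $Z$ whose closure misses the compact sets
$g(\ov Y\setminus Y)$, $\ov D\setminus D$ and $(g\ov Y\cap\ov D)\setminus M$.
For $g'$ near $g$,
$$g'Y\cap D\cap\mathcal N=g'\ov Y\cap\ov D\cap\ov{\mathcal N},$$
and this set is compact and open in $g'Y\cap D$.

To see that it is not empty, choose $y\in G_0$ such that $yM$ meets $\Sigma$.
The set $yM\cap\Sigma=yM\cap X_c$ is compact, is open in the complex analytic
set $ygY\cap\Sigma$, and lies in an affine Schubert cell. So it is finite. The
complex manifolds $ygY$ and $\Sigma$ have complementary dimensions, so an
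isolated intersection point persists when $g$ is perturbed.
\end{proof}

\begin{lemma}\label{monodromy}
If $g\in\mathcal C$ and $G_0g$ is transversal to every $(B\times K)$--orbit,
then $g\in\Omega_{f_j}$ for some $j$.
\end{lemma}

\begin{proof}
Suppose instead that $G_0g$ meets every $I_j$. Transversality says that the
action map $m:(B\times K)\times G_0g\to G$ is a submersion, so it is open.
Hence $G_0g$ meets the dense orbit of each $I_j$, and does so transversally.
It follows that $G_0g\cap BK$ contains a small loop around each $I_j$. As $G$
is simply connected, these loops generate $H_1(BK;\Z)$. Also $G_0g\cap BK$ is
connected, for its complement in $G_0g$ is a closed finite union of
submanifolds of real codimension at least $2$.

Consider $\pi:W=W(X_c)\to G$. It is surjective and equivariant, and $W$ is
irreducible of dimension $\dim G$. So $\pi^{-1}(BK)\to BK$ is a connected
finite covering. Its monodromy factors through the component group of the
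isotropy group $B\cap K$. That component group is abelian, because $B\cap K$
is an extension of a subgroup of a torus by a unipotent, hence connected,
group. Thus the monodromy factors through $H_1(BK;\Z)$, and by the first
paragraph $\pi^{-1}(G_0g\cap BK)$ is connected.

The action map $(B\times K)\times\pi^{-1}(G_0g)\to W$ is a base change of $m$,
so it is open. Hence every nonempty open subset of $\pi^{-1}(G_0g)$ meets the
dense invariant set $\pi^{-1}(BK)$. This shows that $\pi^{-1}(G_0g)$ is
connected.

Let $M\subset gY\cap D$ be nonempty, compact and open, and put
$$\Gamma=\{(yg,x)\mid y\in G_0,\ x\in X_c\cap yM\}\subset\pi^{-1}(G_0g).$$
This set is nonempty and closed. It is also open, because $X_c\cap D$ is open
in $X_c$ and $M$ is open in $g\ov Y\cap D$. So $\Gamma=\pi^{-1}(G_0g)$, and
$yg\ov Y\cap X_c\subset D$ for all $y\in G_0$. But $X_{c-1}$ misses $D$. Hence
$G_0g$ misses the hypersurface $I(X_{c-1})$, a contradiction.
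\end{proof}

\begin{theorem}\label{nonherm}
Let $G_0$ be not of hermitian type and let $D=Y^\vee\neq Z$ be any
$G_0$--orbit. Then $G\{Y\}=\tX\,G_Y$, and $\cM'_D=\cM_D\cong\Xi$.
\end{theorem}

\begin{proof}
By Lemmas \ref{copies} and \ref{which} it is enough to prove
$G\{Y\}\subset\tX\hK=\Omega$.

Suppose that $Y$ is not open. By the parametric transversality theorem, the
transversality hypothesis of Lemma \ref{monodromy} holds on a dense subset of
$G$. So the open set $\mathcal C$ lies in $\ov\Omega$, and hence in $\Omega$,
by Proposition \ref{onedivisor}.

Suppose that $Y$ is open and $g\in G\{Y\}$. Then $gY\cap D$ is open and closed
in $D$, so $D\subset ygY$ for all $y\in G_0$. Let $Y_1$ be a nonopen
$K$--orbit of least codimension $c_1$, and let $X=X_{c_1-1}$ be given by Lemma
\ref{slice}(b) for $Y_1$. By Lemma \ref{slice}(a), $X$ misses the dual of
every nonopen $K$--orbit, so $X\subset D$. Thus $X$ misses $yg\ov{Y_1}$ for
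all $y\in G_0$. This says that $g\in\Omega_f=\Omega$ for some $f\in\cI(Y_1)$.
\end{proof}

\begin{corollary}[{Conjecture 1.3 of \cite{GM1}}]\label{GMconj}
Whether or not $G_0$ is of hermitian type, the intersection of the $G\{Y\}$,
over all $K$--orbits in all flag manifolds of $G$, is $\tX\,Z_G$. Here $Z_G$
is the center of $G$.
\end{corollary}

\begin{proof}
The intersection contains $\tX Z_G$ by (C2). In hermitian type the base points
of $G/P^\pm$ give the reverse inclusion, by (C3). Otherwise let $B'=TU$ be a
$\theta$--stable Borel subgroup with $\theta$--stable maximal torus $T$, and
let $Y=KB'/B'$. Then $Y\ne G/B'$, since $B$ is not $\theta$--stable. By
Theorem \ref{nonherm} it suffices to show that $G_Y\subset KZ_G$.

Modulo $K$, an element of $G_Y$ has the form $tu\in B'\cap\hK$. Then
$\theta(u)=u$, and the image of $t$ in $T/Z_G$ is fixed by $\theta$. The
simple roots are coordinates on $T/Z_G$ and $\theta$ permutes them, so the
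fixed subgroup is connected. Hence $t\in KZ_G$.
\end{proof}

\subsection{Groups of Hermitian Type.}

Now eigenfunctions can have $\chi_f\neq1$, and logarithms on $G_0$ need not
exist. The next two lemmas deal with these points. The first is well known in
the theory of spherical varieties.

\begin{lemma}\label{colors}
Write $\chi_{f_j}=\chi^{m_j}$, where $\chi$ generates the character group of
$K$. Exactly one $m_j$ is positive and exactly one is negative. The two
corresponding functions $f_\pm$ are right eigenfunctions of $P^\pm$.
\end{lemma}

\begin{proof}
Let $f_\pm$ define the inverse image in $G$ of the Schubert divisor of
$G/P^\pm$. Their characters are nontrivial because $G/P^\pm$ is compact, and
$f_+\ne f_-$ because $P^+$ and $P^-$ generate $G$. The map
$f\mapsto\ov{f\circ\tau}$ permutes the $f_j$ and inverts $\chi_f$. So there
are as many positive $m_j$ as negative ones.

An eigenfunction is determined by its two characters. Hence the cone
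$\{x\in\R_{\geqq0}^p\mid\sum m_jx_j=0\}$ is isomorphic to the cone spanned by
the highest weights of the $K$--spherical representations. By the
Cartan--Helgason theorem \cite[Ch.~V, Theorem 4.1]{He} that is a closed Weyl
chamber, which is simplicial. Two positive and two negative $m_j$ would give a
three dimensional face with four edges.
\end{proof}

\begin{lemma}\label{winding}
Let $D\ne Z$ be open, $g\in G\{Y\}$ and $f\in\cI(Y)$. Then $g\in\Omega_f$, and
$y\mapsto f(yg)/f(y)$ has a continuous logarithm on $G_0$.
\end{lemma}

\begin{proof}
Let $q=\dim Y$. The zero set of $f$ is $I=I(X)$, where $X$ has codimension
$q+1$ and misses $D$. So $g\in\Omega_f$.

In integral homology $H_{2q+1}(Z)=0$. By (D3), $H_{2q}(D)$ is generated by
$[Y]$, which has infinite order in $H_{2q}(Z)$. The exact sequence of the pair
gives
\begin{equation}\label{vanish}
H_{2q+1}(Z,D)=0 .
\end{equation}
Let $\gamma$ be a loop in $G_0$, let $g_s$ be a path from $1$ to $g$ in $G$,
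and let $C$ be the cylinder $(t,s)\mapsto\gamma(t)g_s$. Up to sign, the
winding number of $f(\gamma g)/f(\gamma)$ is the intersection number
$C\cdot I$. The action $a:G\times Y\to Z$ is a submersion, and
$a^{-1}(X)\cong W(X)$ maps properly onto $I$ with some finite degree
$d\geqq1$. By the projection formula,
$$d\,(C\cdot I)=(C\times Y)\cdot a^{-1}(X)=a_*(C\times Y)\cdot X .$$
The right side depends only on the class of $a_*(C\times Y)$ in
$H_{2q+2}(Z,D)$. Let $\eta\in H_{2q+1}(Z,D)$ be the class swept out by the
$g_sY$. Then $a_*(C\times Y)$ is the image of $[\gamma]\times\eta$ under the
action $G_0\times(Z,D)\to(Z,D)$. It vanishes by (\ref{vanish}).
\end{proof}

\begin{theorem}\label{herm}
Let $G_0$ be of hermitian type and let $D=Y^\vee\ne Z$ be open. Then
$G\{Y\}=G_0P^\pm$ if $P^\pm Y=Y$, and $G\{Y\}=\tX\,G_Y$ if $Y$ is not of
holomorphic type. In particular $\cM'_D=\cM_D$.
\end{theorem}

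\begin{proof}
By (C2) we must show that $G\{Y\}=G\{Y\}^\circ G_Y$.

Suppose first that some nonconstant monomial $f$ in the members of $\cI(Y)$
has $\chi_f=1$. Then $f>0$ on $G_0$. By Lemma \ref{winding} and Proposition
\ref{principle}, each component of the open set $G\{Y\}$ meets $\tX n$ for
some $n\in\hK$. By Lemma \ref{which}, $n\in G_Y$. So that component is
$G\{Y\}^\circ n$.

Otherwise, by Lemma \ref{colors}, $\cI(Y)$ consists of one of the $f_\pm$, say
of $f=f_+$. Write $f(g)=\ell(gv)$, where $v$ spans the $P^+$--stable line of
an irreducible module and $\ell$ is a linear functional. Choose a homomorphism
$t$ of $\C^*$ into the center of $K$ that has positive weights on the
nilradical of $\fr p^-$. On the module, $\chi_f(t(w))^{-1}t(w)$ is a
polynomial in $w$ whose constant term is the projection onto $\C v$.

Let $g\in G\{Y\}$ and $k\in K_0$. The polynomial
$$F_k(w)=f(k\,t(w)g)/f(k\,t(w))$$
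has no zero on the unit circle and has winding number $0$ there, by Lemma
\ref{winding}. So it has no zero in the closed unit disk. Thus
$t(w)g\in\Omega_f$ for $0<w\leqq1$. Since $F_k(0)\neq0$, the point
$t(w)gP^+$ tends to the base point of $G/P^+$ as $w\to0$. The open set
$\Omega_f$ contains $1$ and is right invariant under the connected group
$P^+$, so $g\in\Omega_f^\circ$. By (C4), $g\in G\{Y\}^\circ$.
\end{proof}

\begin{example}\label{sphere}
Openness of $D$ cannot be dropped in Theorem \ref{herm}. Let $G_0=SU(n,1)$,
$n\geqq2$, act on $V=V_+\oplus V_-$, and let $D\subset\mathbb P(V)$ consist of
the null lines. Then $Y$ is the complement of
$\mathbb P(V_+)\cup\mathbb P(V_-)$. So $g\in G\{Y\}$ just when $gV_+$ and
$gV_-$ are definite. The line $gV_-$ can have either sign, so $\cM'_D$ is
disconnected. The same holds for $n=\infty$.
\end{example}

The center of $G$ acts trivially on $Z$. Hence Lemmas \ref{copies} and
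\ref{which} and Theorems \ref{nonherm} and \ref{herm} pass to quotients of $G$
such as $SO(n;\C)$, with $G_0$ and $K$ the connected subgroups for $\fr g_0$
and $\fr k$.

\section{Flags and Exhaustion.}\label{exhaust}

\subsection{Direct Limit Groups and Flag Manifolds.}

Let $V=V^{(1)}\oplus V^{(2)}\oplus\cdots$ be a sum of nonzero finite
dimensional blocks, and let $V_n$ be the sum of the first $n$ of them. Now
$G=\varinjlim G_n$, where $G_n$ is $SL(V_n)$, $SO(V_n,b)$ or $Sp(V_n,b)$ and
acts trivially on the other blocks. The noncompact real forms
$G_0=\varinjlim G_{n,0}$, with $G_{n,0}$ connected, are of two kinds
\cite[\S\S2.4, 3]{W16}.

\begin{itemize}
\item[(I)] The groups $SU(\infty,q)$, $SO(\infty,q)$ and $Sp(\infty,q)$ with
$1\leqq q\leqq\infty$, and $Sp(\infty;\R)$ and $SO^*(\infty)$. Each is defined
in $G$ by an indefinite hermitian form $h$.
\item[(II)] The groups $SL(\infty;\R)$ and $SL(\infty;\HH)$. Each is the
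centralizer of a conjugate linear map $\sigma$, with $\sigma^2=1$ and
$\sigma^2=-1$ respectively.
\end{itemize}

The blocks are nondegenerate and mutually orthogonal for $b$ and $h$, and they
are stable under $\sigma$. We are free to merge consecutive blocks. Take
$V^{(1)}$ so large that every $\fr g_{n,0}$ is simple and noncompact, and is
of hermitian type just when $G_0$ is. If $q<\infty$, let $h$ be positive
definite on the other blocks. In the orthogonal case, let the other blocks
have even dimension.

A {\bf flag manifold} is $\cZ=G/Q$, where $Q$ is the stabilizer of a chain $z$
of subspaces $F=\bigoplus_j(F\cap V^{(j)})$, isotropic if there is a form $b$.
It is the direct limit of the flag manifolds $Z_n=G_n(z)$. This includes all
the manifolds of generalized flags considered in \cite{W16}. After merging
initial blocks, any given point of $\cZ$ can serve as $z$. So we consider the
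orbit $D=G_0(z)$.

We choose the Cartan involution block by block. Start with the standard
positive definite inner product on $V^{(j)}$, which defines a Cartan
involution of the real form of $GL(V^{(j)})$, $SO(V^{(j)})$ or $Sp(V^{(j)})$.
By (D1) we can transport it by an element of that real group so that the
stabilizer of $z\cap V^{(j)}$ contains a Cartan subalgebra stable under $\tau$
and $\theta$. Let $\langle\cdot,\cdot\rangle$ be the orthogonal sum of these
inner products. It defines $\theta$ on $G$. Let $K_n$ be the identity
component of $G_n^\theta$, and $K=\varinjlim K_n$.

The block Cartan subalgebras together give a Cartan subalgebra of $\fr g_n$ in
$\fr q_z$. So by (D1),
\begin{equation}\label{adapted}
Y_n=K_n(z)\ \text{ and }\ D_n=G_{n,0}(z)\ \text{ are dual in $Z_n$ for every $n$.}
\end{equation}
Any other choice of the block Cartan involutions that satisfies
(\ref{adapted}) does equally well. We call $Y=K(z)=\bigcup Y_n$ the orbit dual
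to $D$; compare \cite{FP}. For open $D$ it is the base cycle of
\cite[\S5.1]{W16}.

In case (I), $h(v,w)=\langle Jv,w\rangle$ and $\theta=\Ad J$, where $J=\pm1$
on the summands of $V=V_+\oplus V_-$ and $\dim V_+=\infty$. In hermitian type
$P^\pm$ is the stabilizer of $V_\pm$, except that for $SO(\infty,2)$ the
$P^\pm$ are the stabilizers of the two isotropic lines in $V_-$. In case (II),
$K$ is the stabilizer in $G$ of the bilinear form
$b_K(v,w)=\langle v,\sigma w\rangle$. We have $K=G^\theta$ except for
$SO(\infty,q)$, where the index is $2$.

\subsection{Passage to the Limit.}

We use Definition \ref{defcycle} in the direct limit topology, reading
``compact'' as ``having compact intersection with every $Z_n$''.

\begin{lemma}\label{limit}
{\rm(a)} $Y_n$ is open and closed in $Y\cap Z_n$, and $D_n$ is open and closed
in $D\cap Z_n$.

{\rm(b)} $g\in G\{Y\}$ if and only if $g\in G_m\{Y_m\}$ for all large $m$.
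Also $g\in G_Y$ if and only if $gY_m=Y_m$ for all large $m$.

{\rm(c)} $D$ is open if and only if every $D_n$ is open. In that case
$G\{Y\}=\{g\mid gY\subset D\}$, as in \cite{W16}.
\end{lemma}

\begin{proof}
Since $K_n$ and $G_{n,0}$ have finitely many orbits on $Z_n$,
\begin{equation}\label{stable}
Y\cap Z_n=Y_m\cap Z_n\quad\text{and}\quad D\cap Z_n=D_m\cap Z_n
\quad\text{for }m\gg n .
\end{equation}

(a) We use the tangent space argument of Richardson \cite{Ri}. Compress an
operator to $V_n$ and subtract a scalar to make the trace zero. This is a
projection $\fr g_m\to\fr g_n$ that commutes with $\tau$ and $\theta$. If
$x\in Z_n$, the projection carries $\fr q_x\cap\fr g_m$ into $\fr q_x$,
because each subspace in $x$ is the sum of its intersections with $V_n$ and
with the later blocks. Hence
$\fr g_n\cap(\fr k_m+\fr q_x)\subset\fr k_n+\fr q_x$. For $x\in Y_m\cap Z_n$
this says $T_xY_m\cap T_xZ_n=T_x(K_n(x))$, so $K_n(x)$ is open in
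$Y_m\cap Z_n$. All $K_n$--orbits in $Y\cap Z_n$ being open, they are also
closed. The argument for $D$ is the same, with $\fr g_{m,0}$ in place of
$\fr k_m$.

(b) Let $g\in G\{Y\}$. For large $m$ the set $gY_m\cap D_m$ is nonempty, and
by (a) it is closed in the compact set $gY\cap D\cap Z_m$. Conversely, if
$g\in G_n$ then $gY\cap D\cap Z_n=gY_m\cap D_m\cap Z_n$ for $m\gg n$, by
(\ref{stable}). If $gY=Y$ and $m$ is large, then $g$ permutes the components
of $Y\cap Z_m$ and $gz\in Y_m$, so $gY_m=Y_m$. The converse is clear.

(c) The first statement follows from (a) and (\ref{stable}). The second
follows from (b), (D3) and (\ref{stable}).
\end{proof}

Assume from now on that $D\neq\cZ$, so that $Y_m\ne Z_m$ for large $m$. If $Y$
is not stable under $P^+$ or $P^-$, in particular if $G_0$ is not of hermitian
type, then $Y_m$ is not of holomorphic type for large $m$. In that case
\begin{equation}\label{stab}
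K\subset G_Y\subset G^\theta .
\end{equation}
Indeed, if $g\in G_Y$ and $m$ is large then $g\in\hK_m$. So $g^{-1}\theta(g)$
is scalar on $V_m$, and it is the identity on $V^{(m)}$.

Finally, let $H\in\fr s_{n,0}$ have eigenvalues
$t_1\geqq t_2\geqq\dots\geqq t_{\min}$ on $V_n$. They have sum $0$, and in
case (I) they are symmetric about $0$. The largest eigenvalue of $\ad H$ is
\begin{equation}\label{spectrum}
t_1-t_{\min}\ \text{ for }SL,\qquad t_1+t_2\ \text{ for }SO,\qquad
2t_1\ \text{ for }Sp .
\end{equation}
It does not change when zeros are added to the spectrum. Thus
$\omega_n\subset\omega_{n+1}$ and $\tX_n\subset\tX_{n+1}$. So
$\tX=\bigcup\tX_n$ is open and path connected, and $\Xi=\tX/K$ is the {\bf
crown} of $G_0$. In hermitian type $\Xi\cong\cB^+\times\cB^-$ by (C3), where
$\cB^\pm=G_0P^\pm/P^\pm$.

\section{Cycle Spaces in Infinite Dimensions.}\label{infinite}

\subsection{Cycle Spaces for the Groups Defined by a Hermitian Form.}

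\begin{lemma}\label{noswap}
In case {\rm(I)}, if $\xi\in\tX_m$ then $\xi(V_-\cap V_m)$ contains no
$h$--positive definite plane.
\end{lemma}

\begin{proof}
We may suppose that $\xi=e^{iH}$ with $H\in\omega_m$. As $H$ is self--adjoint
and anticommutes with $J$, we have
$h(\xi v,\xi v)=-\langle\cos(2H)v,v\rangle$ for $v\in V_-\cap V_m$. By
(\ref{spectrum}), $t_2<\pi/4$. So $\cos 2H$ is positive definite, except
possibly on a plane spanned by eigenvectors for $\pm t_1$. That plane is
$J$--stable and meets $V_-$ in a line. Hence $h$ is negative definite on a
subspace of codimension at most $1$ in $\xi(V_-\cap V_m)$.
\end{proof}

\begin{theorem}\label{mainI}
Let $G_0$ be $SU(\infty,q)$, $SO(\infty,q)$, $Sp(\infty,q)$, $Sp(\infty;\R)$
or $SO^*(\infty)$. Let $D\ne\cZ$ be any $G_0$--orbit in a flag manifold $\cZ$,
with dual orbit $Y$.

{\rm(a)} If $G_0$ is of hermitian type and $P^\pm Y=Y$, then $D$ is open,
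$G\{Y\}=G_0P^\pm$, and $\cM'_D=\cM_D=\cB^\pm$.

{\rm(b)} In all other cases $gK\mapsto gY$ maps $\Xi$ biholomorphically onto
$\cM_D$. If moreover $D$ is open or $G_0$ is not of hermitian type, then
$G\{Y\}=\tX\,G_Y$ and $\cM'_D=\cM_D$.
\end{theorem}

\begin{proof}
(a) The connected group $P_m^\pm$ preserves $Y\cap Z_m$, hence its component
$Y_m$. So $Y_m$ is compact and $D_m$ is open. Apply Theorem \ref{herm} and
Lemma \ref{limit}.

(b) By (C2) and Lemma \ref{limit}, $\tX G_Y\subset G\{Y\}$. By (\ref{stab}),
$G/K\to G/G_Y$ is a covering of degree at most $2$, and by Lemma \ref{copies}
it is injective on $\Xi$. So $\Xi$ is embedded as an open subset of $\cM_D$.

Suppose that $D$ is open or that $G_0$ is not of hermitian type. Let
$g\in G\{Y\}$. For large $m$, Theorem \ref{nonherm} or \ref{herm} gives
$g=\xi n$ with $\xi\in\tX_m$, $n\in\hK_m$ and $nY_m=Y_m$. On $V_m$ we have
$nJn^{-1}=\pm J$. Since $g$ is finitary and $\dim V_+=\infty$, the space
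$g(V_+\cap V_m)$ contains a positive definite plane for large $m$. So Lemma
\ref{noswap} excludes the minus sign, and $n\in G^\theta$. Then $n$ normalizes
$K$, and $nY=K(nz)=Y$. Thus $g\in\tX G_Y$.

It remains to find $\cM_D$ when $G_0$ is of hermitian type and $D$ is not
open. A path in $\cM'_D$ starting at $Y$ lifts to a path in some
$G_n\cap G\{Y\}$ starting at $1$. Suppose that the lift leaves $\tX_n$, and
let $g$ be its first point outside. For large $m$, $g$ lies in $G_m\{Y_m\}$
and in the closure of $\tX_m$. So $g\in\tX_m$ by (C2), and
$gP^\pm\in\cB^\pm$. These two points lie in the closures of the $\cB^\pm_n$.
By Lemma \ref{limit}(a), applied to $G/P^\pm$, they lie in the $\cB_n^\pm$.
Then $g\in\tX_n$ by (C3), a contradiction.
\end{proof}

\begin{example}
The theorem yields concrete models of $\Xi$. For $Sp(\infty,q)$, take $D$ to
be the set of $h$--positive lines, so that $Y=\mathbb P(V_+)$. Then $\Xi$ is
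the set of all $h$--positive definite translates $gV_+$. For $SO(\infty,q)$,
take the $h$--positive $b$--isotropic lines. Then $\Xi$ is the set of all
$gV_+$ in which every nonzero $b$--isotropic vector is $h$--positive.
\end{example}

\begin{remark}\label{correction}
The theorem of \cite[\S5.2]{W16} assigns the cycle space $\cB^+\times\cB^-$ to
every open orbit of $SU(\infty,q)$ whose flags have an indefinite member. That
criterion has to be replaced by the one in Theorem \ref{mainI}. For example,
$F=V_-\oplus\C e$ with $0\neq e\in V_+$ is indefinite. But its base cycle
consists of all subspaces that contain $V_-$ with codimension $1$. This cycle
is $P^-$--stable, so $\cM_D=\cB^-$.
\end{remark}

\subsection{Cycle Spaces for $SL(\infty;\R)$ and $SL(\infty;\HH)$.}

In the real case put $d=1$, and let $r$ be the orthogonal reflection in a real
vector of $V^{(1)}$. In the quaternionic case put $d=2$ and $r=1$. Consider
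the self--adjoint operators $H$ that commute with $\sigma$ and vanish on all
but finitely many blocks. Note that $0$ is always an eigenvalue. For
$\nu\in\Z$ define
$$\omega(\nu)=\{H\mid\text{any two eigenvalues differ by less than }\pi/2,\
\tr H=d\pi\nu\},$$
$$\tX(\nu)=G_0\exp(i\omega(\nu))\,r^\nu K\subset G,\qquad\Xi(\nu)=\tX(\nu)/K.$$
Thus $\Xi(0)=\Xi$. Each $\omega(\nu)$ is convex. It contains
$\frac{\pi\nu}{2|\nu|+1}$ times an orthogonal projection of rank
$d(2|\nu|+1)$, so $\tX(\nu)$ is nonempty and path connected.

A coset $gK$ is determined by the sesquilinear form
$s_g(v,w)=b_K(g^{-1}v,g^{-1}\sigma^{-1}w)$. If $g=y\,e^{iH}k$, where
$y\in G_0$, $H$ is self--adjoint and commutes with $\sigma$, and $k$ preserves
$b_K$, then
\begin{equation}\label{sesqui}
s_g(v,w)=\langle e^{-2iH}y^{-1}v,\,y^{-1}w\rangle .
\end{equation}

\begin{lemma}\label{level}
For $g\in G_n$ the following are equivalent: {\rm(i)} $g\in\tX(\nu)$ for some
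$\nu$; {\rm(ii)} $g\in\tX_m\hK_m$ for all large $m$; {\rm(iii)}
$g\in\tX_m\hK_m$ for some $m>n$. The sets $\tX(\nu)$ are open and pairwise
disjoint.
\end{lemma}

\begin{proof}
Let $g=y\,e^{iH}r^\nu k\in\tX(\nu)$. For large $m$ write $H=H'+t$ on $V_m$,
with $\tr H'=0$ and $t\in\R$. Then
\begin{equation}\label{factor}
g=(y\,e^{iH'})\,(e^{it}r^\nu k)\in\tX_m\hK_m .
\end{equation}
So (i) implies (ii), which implies (iii).

Assume (iii). An element of $\hK_m$ multiplies $b_K|_{V_m}$ by a scalar and
has determinant $1$. So it is $e^{it}k$, with $t$ real and $k$ an isometry.
Hence $g=y\,e^{iH}k$ on $V_m$, where the eigenvalues of $H$ span an interval
of length less than $\pi/2$. For $0\ne v\in V^{(m)}$ we have
$s_g(v,v)=\langle v,v\rangle>0$. By (\ref{sesqui}), $1$ is then a nonnegative
combination of the eigenvalues of $e^{-2iH}$. These lie on an arc of length
less than $\pi$, so the interval contains a multiple of $\pi$. Subtract that
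multiple from $H$ and change the sign of $k$ if necessary. Now the interval
contains $0$, and the eigenvalue condition survives when we extend $H$ by $0$
to $V$. From $\det g=1$ we get $\tr H=d\pi\nu$ and $k\in r^\nu K$ for some
$\nu\in\Z$. This is (i).

The union of the $\tX(\nu)$ is open in $G$, by (iii). For $g$ in that union,
write $s_g(v,w)=\langle S_gv,w\rangle$. The operator $S_g$ is finitary, of
determinant $1$. By (\ref{sesqui}), the number $1$ and all $s_g(v,v)$ with
$v\neq0$ lie in one open half plane bounded by a line through $0$. So
$$t\mapsto\det\bigl((1-t)+tS_g\bigr),\qquad0\leqq t\leqq1,$$
is a loop in $\C^*$. Its winding number is locally constant in $g$. At
$g=e^{iH}r^\nu$ it equals $-2\tr H/2\pi=-d\nu$, because the eigenvalues of
$2H$ lie in $(-\pi,\pi)$. This proves the last assertion.
\end{proof}

\begin{theorem}\label{mainII}
Let $G_0$ be $SL(\infty;\R)$ or $SL(\infty;\HH)$. Let $D\neq\cZ$ be any
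$G_0$--orbit in a flag manifold $\cZ$, with dual orbit $Y$. Then $G_Y=K$ and
$\cM_D=\Xi$. The components of $\cM'_D$ are the $\Xi(\nu)$, where $\nu$ runs
over $\Z$ if $rY=Y$ and over $2\Z$ if $rY\neq Y$. The $G_0$--spaces $\Xi(\nu)$
and $\Xi(\nu')$ admit an equivariant bijection if and only if $\nu'=\pm\nu$.
\end{theorem}

\begin{proof}
We have $G_Y=K$ by (\ref{stab}). By Theorem \ref{nonherm} and Lemmas
\ref{limit} and \ref{level}, $G\{Y\}\subset\bigcup\tX(\nu)$. Let
$g\in\tX(\nu)$ and apply Lemma \ref{which} to (\ref{factor}). Scalars act
trivially on $Z_m$ and $r$ normalizes $K_m$. So $g\in G_m\{Y_m\}$ if and only
if $r^\nu z\in Y_m$. This holds for all large $m$ just when $r^\nu Y=Y$. That
determines $\cM'_D$, and Lemma \ref{level} identifies its components.

Complex conjugation $\tau$ carries $\Xi(\nu)$ equivariantly onto $\Xi(-\nu)$.
It remains to recover $|\nu|$ from the action. Let $y\in G_0$ fix
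$e^{iH}r^\nu K$, so that $y^*e^{-2iH}y=e^{-2iH}$ by (\ref{sesqui}). Choose
$a\in\R$ such that $2H-a$ has its spectrum in $(-\pi/2,\pi/2)$. Then $y$
preserves the hermitian forms given by $\cos(2H-a)$ and $\sin(2H-a)$. So it
commutes with $\tan(2H-a)$, hence with $H$, and is unitary. Thus the isotropy
group is the centralizer of $H$ in $K_0=K\cap G_0$.

This group acts irreducibly on the infinite dimensional space $\ker H$. So the
sum of its finite dimensional invariant subspaces in $V$ is $HV$, and the
isotropy group determines the rank of $H$. For $\nu\ne0$ the least rank in
$\omega(\nu)$ is $d(2|\nu|+1)$, since the eigenvalues have modulus less than
$\pi/2$ and multiplicity divisible by $d$. For $\nu=0$ it is $0$. Hence the
isotropy groups of $\Xi(\nu)$ determine $|\nu|$.
\end{proof}

\begin{example}
Let $G_0=SL(\infty;\R)$, and let $D$ be the set of nonreal points of
$\mathbb P(V)$. The base cycle is the quadric $\sum x_j^2=0$, and $rY=Y$. The
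quadric
$$e^{2\pi i/3}(x_1^2+x_2^2+x_3^2)+x_4^2+x_5^2+\dots=0$$
is a $G$--translate of $Y$ inside $D$. It belongs to $\Xi(-1)$, so it cannot
be joined to $Y$ through such translates. In contrast, Theorem \ref{nonherm}
shows that its section by any $\mathbb P(V_m)$ can be joined to $Y_m$ through
$G_m$--translates inside $D_m$.

The case $rY\ne Y$ also occurs. Take the Grassmannian through a subspace $F$
with $V=F\oplus\sigma F$. Then $Y_m$ is one of the two families of maximal
$b_K$--isotropic subspaces of $V_m$, and $r$ interchanges those families.
\end{example}

\end{document}
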